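\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fm}{\ensuremath{\mathfrak m}}
\newcommand{\un}{\underline}

\begin{document}
\title{A short proof of the formula for the partial Euler-Poincar\'e characteristics of a dd-sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this note is to give a short proof of a theorem of N.~T.~Cuong and D.~T.~Cuong: the partial Euler-Poincar\'e characteristics with respect to the powers of a system of parameters which is a dd-sequence are explicit polynomials in the exponents. We use an embedding of the Koszul homology of a d-sequence into a direct sum of copies of its zeroth homology, and an identity obtained by exchanging two parameters. The same identity also gives their numerical characterization of dd-sequences.
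\end{abstract}

\section{Introduction}

Let $M$ be a finitely generated module of dimension $d$ over a commutative Noetherian local ring $(R,\fm)$, and let $\un x=(x_1,\ldots,x_d)$ be a system of parameters of $M$. The lengths of the Koszul homology modules $H_q(\un x;M)$ define the partial Euler-Poincar\'e characteristics
$$\chi_k(\un x;M)=\sum_{q\geq k}(-1)^{q-k}\ell(H_q(\un x;M)).$$
For positive integers $n_1,\ldots,n_d$, write $\un x(\un n)=(x_1^{n_1},\ldots,x_d^{n_d})$. Garcia Roig and Kirby \cite{rk} found that $\chi_k(\un x(\un n);M)$ need not be a polynomial in $\un n$. The least degree of a polynomial which bounds this function from above is denoted by $p_k(M)$; N.~T.~Cuong and Khoi \cite{ck} showed that it is the same for all $\un x$. (The zero polynomial has degree $-\infty$.)

For the p-standard systems of parameters of \cite{c3}, the function $\chi_1(\un x(\un n);M)$ is a polynomial. To extend this to all $k>0$, N.~T.~Cuong and D.~T.~Cuong \cite{cc} introduced dd-sequences, whose definition is recalled in Section 3, and proved the following theorem. Here $e(-;-)$ is the Serre multiplicity, which for the empty sequence is the length.

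\begin{theorem}[{\cite[Theorem 1.3]{cc}}]\label{main}
Let $\un x$ be a system of parameters of $M$ which is a dd-sequence. Then, for all $k>0$ and all $n_1,\ldots,n_d>0$,
$$\chi_k(\un x(\un n);M)=\sum_{i=0}^{p_k(M)}n_1\cdots n_i\,e\big(x_1,\ldots,x_i;(0:x_{i+1})_{H_{k-1}(x_{i+2},\ldots,x_d;M)}\big).$$
In particular, $\chi_k(\un x(\un n);M)$ is a polynomial in $\un n$.
\end{theorem}

The proof in \cite{cc} first shows that dd-sequences pass to certain quotients. It then establishes colon relations in Koszul homology by a long inductive computation with alternating arrays. These are combined with a criterion for polynomiality, a formula for the lengths of the Koszul homology of a strong d-sequence, and a recursion which finds the coefficients one at a time. Later, D.~T.~Cuong and Nam \cite{cn} expressed the characteristics through multiplicities of certain subquotients of $M$, and Nam \cite{nam} treated idealizations. These papers call the systems in Theorem \ref{main} almost p-standard. We have not had access to their full texts, so our comparison of proofs is with \cite{cc}.

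Our proof rests on two observations. First, the Koszul homology of a d-sequence $\un y$ embeds in a direct sum of copies of $M/\un yM$. Hence the colon relations have to be checked only on $H_0$, where they follow from the same fact about Koszul cycles. This fact is classical (see \cite{hsv, shi}), and we include its short proof. Second, exchanging two parameters gives an identity among four multiplicities, which shows at once that no coefficient depends on the exponents. The identity is a two-element form of the comparison of different orderings of $\un x$ made in \cite{cc}. Our use of Krull's Intersection Theorem also follows that paper. Apart from Krull's theorem, we assume only the basic properties of multiplicities and Koszul complexes.

The note has 4 sections. Section 2 contains the exchange identity and Section 3 the colon relations. Theorem \ref{main} is proved in Section 4. There we also deduce the following characterization, which is not used in the proof of Theorem \ref{main}.

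\begin{theorem}[{\cite[Theorem 1.2 and Corollary 3.6]{cc}}]\label{chara}
A system of parameters $\un x$ of $M$ is a dd-sequence if and only if there are integers $\lambda_0,\ldots,\lambda_{d-1}$ with
$\chi_1(\un x(\un n);M)=\sum_{i=0}^{d-1}\lambda_i\,n_1\cdots n_i$
for all $n_1,\ldots,n_d>0$.
\end{theorem}

\section{Partial Euler-Poincar\'e characteristics}

All modules in this note are finitely generated, and all sequences lie in $\fm$ and may be empty. We recall the standard properties of the multiplicity $e(\un u;N)$, defined whenever $\ell(N/\un uN)<\infty$ (see \cite[Section 4.7]{bh} or \cite[Chapter 7]{no}). It is given by
$$e(\emptyset;N)=\ell(N),\qquad e(\un u,y;N)=e(\un u;N/yN)-e(\un u;(0:y)_N).$$
It is non-negative, additive on short exact sequences and independent of the order of the sequence. It is positive if $N\neq0$ and $\un u$ is a system of parameters of $N$. Moreover $e(\un u,y^n;N)=n\,e(\un u,y;N)$. By the recursion, $e(\un u,y;N)=0$ if $yN=0$.

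Fix $k>0$ and abbreviate $H(\un v)=H_{k-1}(\un v;M)$. For a system of parameters $(\un u,\un v)$ of $M$, divided into two parts, put
$$\chi_k(\un u\mid\un v)=\sum_{q\geq k}(-1)^{q-k}e(\un u;H_q(\un v;M)).$$
This multiplicity and those below are defined because $(\un v)+\operatorname{Ann}M$ kills $H_q(\un v;M)$. The order within each part is irrelevant, and
$$\chi_k(\emptyset\mid\un x)=\chi_k(\un x;M),\qquad \chi_k(\un x\mid\emptyset)=0.$$

\begin{lemma}\label{exchange}
(i) If $(\un u,y,\un v)$ is a system of parameters of $M$, then
$$\chi_k(\un u\mid y,\un v)=e\big(\un u;(0:y)_{H(\un v)}\big)+\chi_k(\un u,y\mid\un v).$$
(ii) If $(\un u,y,z,\un v)$ is a system of parameters of $M$, then
$$e\big(\un u;(0:y)_{H(z,\un v)}\big)+e\big(\un u,y;(0:z)_{H(\un v)}\big)
=e\big(\un u;(0:z)_{H(y,\un v)}\big)+e\big(\un u,z;(0:y)_{H(\un v)}\big).$$
\end{lemma}

\begin{proof}
(i) Put $H_q=H_q(\un v;M)$ and $t_q=e(\un u;(0:y)_{H_q})$. The exact sequence
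$$0\longrightarrow H_q/yH_q\longrightarrow H_q(y,\un v;M)\longrightarrow(0:y)_{H_{q-1}}\longrightarrow0$$
gives $e(\un u;H_q(y,\un v;M))=e(\un u,y;H_q)+t_q+t_{q-1}$. In the alternating sum over $q\geq k$, all the $t_q$ cancel except $t_{k-1}$.

(ii) Apply (i) twice, moving first $y$ and then $z$ across the bar. This shows that the left side equals $\chi_k(\un u\mid y,z,\un v)-\chi_k(\un u,y,z\mid\un v)$, which is symmetric in $y$ and $z$.
\end{proof}

Let $y_1,\ldots,y_d$ be any system of parameters of $M$. Moving its elements across the bar one after another, we recover the formula of \cite[Corollary 2.2]{ck}, due for $k=1$ to Auslander and Buchsbaum \cite{ab}:
\begin{equation}\label{expand}
\chi_k(y_1,\ldots,y_d;M)=\sum_{a=1}^{d}e\big(y_1,\ldots,y_{a-1};(0:y_a)_{H(y_{a+1},\ldots,y_d)}\big).
\end{equation}

\section{d-Sequences and dd-sequences}

\begin{definition}[\cite{hu, cc}]
Let $x_1,\ldots,x_s$ be a sequence and $N$ a module. The sequence is a {\it d-sequence} of $N$ if
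$$(x_1,\ldots,x_{i-1})N:x_ix_j=(x_1,\ldots,x_{i-1})N:x_j\qquad(1\leq i\leq j\leq s).$$
It is a {\it strong d-sequence} if $x_1^{n_1},\ldots,x_s^{n_s}$ is a d-sequence for all positive exponents. It is a {\it dd-sequence} if, for every $i\leq s$ and all positive exponents, $x_1,\ldots,x_i$ is a strong d-sequence of $N/(x_{i+1}^{n_{i+1}},\ldots,x_s^{n_s})N$.
\end{definition}

Given $x_1,\ldots,x_s$ and positive exponents, we write $y_l=x_l^{n_l}$. For a set $J$ of indices, $\un y_J$ denotes the sequence $(y_l)_{l\in J}$ in increasing order of the indices.

\begin{lemma}\label{sub}
If $x_1,\ldots,x_s$ is a strong d-sequence of $N$, so is each of its subsequences.
\end{lemma}

\begin{proof}
Let $i\leq j$ and $J\subseteq\{1,\ldots,i-1\}$, and suppose that $y_iy_jw\in\un y_JN$. Use the hypothesis with exponent $t$ at each index $l<i$ outside $J$. It gives $y_jw\in\un y_JN+\fm^tN$ for every $t$. Hence $y_jw\in\un y_JN$ by Krull's Intersection Theorem.
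\end{proof}

The next lemma belongs to the theory of approximation complexes of Herzog, Simis and Vasconcelos \cite{hsv}; see also Shimoda \cite{shi}. We write $\varepsilon_1,\varepsilon_2,\ldots$ for the exterior generators of a Koszul complex, so that a chain has coordinates in the module of coefficients.

\begin{lemma}\label{cycle}
Let $y_1,\ldots,y_s$ be a d-sequence of $N$, $I=(y_1,\ldots,y_s)$ and $0\leq t\leq s$. Every cycle of positive degree in $K(y_1,\ldots,y_t;N)$ whose coordinates lie in $IN$ is a boundary. Consequently, for every $q\geq0$, reduction of coordinates gives an injection
$$H_q(y_1,\ldots,y_s;N)\hookrightarrow(N/IN)^{\binom sq}.$$
\end{lemma}

\begin{proof}
Put $I_r=(y_1,\ldots,y_r)$. We first check Huneke's equality \cite{hu}
\begin{equation}\label{hun}
(I_{t-1}N:y_t)\cap IN=I_{t-1}N\qquad(1\leq t\leq s).
\end{equation}
Let $w$ belong to the left side, and suppose that $w\in I_rN$ with $r\geq t$. Write $w=w'+y_rw''$ with $w'\in I_{r-1}N$. From $y_ty_rw\in I_{t-1}N$ we get $y_rw\in I_{t-1}N$. Thus $y_r^2w''\in I_{r-1}N$, so $y_rw''\in I_{r-1}N$ and $w\in I_{r-1}N$. Descending from $r=s$ proves \eqref{hun}.

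We now use induction on $t$, the case $t=0$ being empty. Write the given cycle, of degree $q\geq1$, as $\zeta=\alpha+\varepsilon_t\wedge\beta$ with $\alpha,\beta$ in $K'=K(y_1,\ldots,y_{t-1};N)$. Then $\partial\beta=0$ and $y_t\beta=-\partial\alpha$. So $\beta=\partial\gamma$ for some $\gamma\in K'$, by induction if $q>1$ and by \eqref{hun} if $q=1$. Now
$$\zeta+\partial(\varepsilon_t\wedge\gamma)=\alpha+y_t\gamma$$
is a cycle of $K'$ with coordinates in $IN$. It is a boundary by induction, hence so is $\zeta$.

Reduction of coordinates is well defined on homology because boundaries have coordinates in $IN$. It is the identity for $q=0$, and it is injective for $q>0$ by the case $t=s$.
\end{proof}

We can now prove the part of \cite[Lemma 4.1]{cc} which is needed.

\begin{lemma}\label{key}
Let $x_1,\ldots,x_d$ be a dd-sequence of $M$ and $1\leq j\leq d$. Let $J$ be a set of indices which contains all $l>j$ but not $j$, and put $E=H_q(\un y_J;M)$, where $q\geq0$. Then

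(i) $(0:y_j)_E=(0:x_j)_E$;

(ii) $x_j(0:y_a)_E=0$ for every $a<j$ with $a\notin J$.
\end{lemma}

\begin{proof}
By Lemmas \ref{sub} and \ref{cycle}, $E$ embeds in a direct sum of copies of $M/\un y_JM$. Both assertions pass to direct sums and submodules, so we may assume that $q=0$. Then $E=N/\un y_LN$, where
$$N=M/(y_{j+1},\ldots,y_d)M,\qquad L=\{l\in J: l<j\}.$$
By definition, $x_1,\ldots,x_j$ is a strong d-sequence of $N$. By Lemma \ref{sub}, $(\un y_L,x_j)$ is a d-sequence of $N$. Hence $(0:x_j^2)_E=(0:x_j)_E$, which implies (i).

For (ii), let $w\in N$ satisfy $y_aw\in\un y_LN$. This relation is a $1$-cycle $\zeta$ of $K(\un y_{L\cup\{a\}};N)$ whose $\varepsilon_a$-coordinate is $w$. Lemma \ref{cycle}, applied to the d-sequence $(\un y_{L\cup\{a\}},x_j)$ of $N$, shows that $x_j\zeta$ is a boundary of this complex. Since $\partial(\varepsilon_l\wedge\varepsilon_m)=y_l\varepsilon_m-y_m\varepsilon_l$, the $\varepsilon_a$-coordinate of any $1$-boundary lies in $\un y_LN$. Therefore $x_jw\in\un y_LN$.
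\end{proof}

\section{The characteristics of the powers of a dd-sequence}

We keep the notation $y_l=x_l^{n_l}$ and $H(\un v)=H_{k-1}(\un v;M)$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{expand},
$$\chi_k(\un x(\un n);M)=\sum_{a=1}^dn_1\cdots n_{a-1}\,c_a,\qquad
c_a=e\big(x_1,\ldots,x_{a-1};(0:y_a)_{H(y_{a+1},\ldots,y_d)}\big).$$
We show that $c_a$, a priori a function of $n_a,\ldots,n_d$, is constant. It does not depend on $n_a$, by Lemma \ref{key}(i). Let $j>a$, and put $\un u=(x_1,\ldots,x_{a-1})$ and $\un v=\un y_J$ with $J=\{a+1,\ldots,d\}\setminus\{j\}$. Lemma \ref{exchange}(ii) reads
$$c_a=e\big(\un u;(0:y_j)_{H(y_a,\un v)}\big)-e\big(\un u,y_a;(0:y_j)_{H(\un v)}\big)+e\big(\un u,y_j;(0:y_a)_{H(\un v)}\big).$$
The first two terms on the right do not depend on $n_j$, by Lemma \ref{key}(i) for $J\cup\{a\}$ and for $J$. The third is zero, since $y_j$ kills $(0:y_a)_{H(\un v)}$ by Lemma \ref{key}(ii). So $c_a$ is constant. Evaluating it at $\un n=(1,\ldots,1)$, we obtain
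$$\chi_k(\un x(\un n);M)=\sum_{i=0}^{d-1}n_1\cdots n_i\,e\big(x_1,\ldots,x_i;(0:x_{i+1})_{H_{k-1}(x_{i+2},\ldots,x_d;M)}\big).$$
This polynomial bounds itself, so $p_k(M)\leq d-1$. Its coefficients are non-negative, and it is bounded above by a polynomial of degree $p_k(M)$. Letting $n_1=\cdots=n_d$ tend to infinity shows that the coefficients with $i>p_k(M)$ vanish.
\end{proof}

We finish with the characterization of dd-sequences.

\begin{proof}[Proof of Theorem \ref{chara}]
{\it Necessary condition}: This is the case $k=1$ of Theorem \ref{main}.

\noindent
{\it Sufficient condition}: Take $k=1$, so that $H(\un v)=M/\un vM$. Put $M_{aj}=M/(y_l:l\neq a,j)M$ and $M_j=M_{jj}$. By Lemma \ref{exchange}(i),
$$\chi_1(\un x(\un n);M)=\ell\big((0:y_j)_{M_j}\big)+n_j\,\chi_1\big(x_j\mid(y_l)_{l\neq j}\big).$$
Fix all exponents except $n_j$. The length on the right is an affine function of $n_j$ by hypothesis, and it is bounded because $M_j$ is Noetherian. So it is constant (this argument is that of \cite[Theorem 1.1]{cc}). Comparing constant terms in $n_j$, we get
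\begin{equation}\label{const}
\ell\big((0:y_j)_{M_j}\big)=\sum_{i<j}\lambda_i\,n_1\cdots n_i.
\end{equation}
In particular $(0:x_j^m)_{M_j}=(0:x_j)_{M_j}$ for all $m>0$. Letting $n_a$ tend to infinity, Krull's theorem gives the same equality on $M_{aj}$.

Now let $a<j$. Lemma \ref{exchange}(ii) with $\un u$ empty says that
$$\ell\big((0:y_a)_{M_a}\big)+e\big(y_a;(0:y_j)_{M_{aj}}\big)=\ell\big((0:y_j)_{M_j}\big)+n_j\,e\big(x_j;(0:y_a)_{M_{aj}}\big).$$
By \eqref{const} and the equality just proved, the first three terms do not depend on $n_j$. Hence $e(x_j;(0:y_a)_{M_{aj}})=0$. So $(0:y_a)_{M_{aj}}$ has finite length and is killed by a power of $x_j$. An element of $M_{aj}$ killed by $y_ay_j$ is therefore killed by a power of $x_j$, and thus by $x_j$. The last statement also holds for $a=j$. Consequently
$$(0:y_ay_j)_{M_{aj}}=(0:y_j)_{M_{aj}}\qquad(a\leq j).$$
By Krull's theorem again, $\un y_JM:y_ay_j=\un y_JM:y_j$ for every $J$ containing neither $a$ nor $j$. For $a\leq j\leq i$ and $J=\{1,\ldots,a-1\}\cup\{i+1,\ldots,d\}$, these are the equalities which define a dd-sequence.
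\end{proof}

\begin{remark}
By \cite{c3}, a p-standard system of parameters satisfies the numerical condition of Theorem \ref{chara}. Hence Theorem \ref{main} holds for such systems, which is the answer given in \cite{cc} to the question that motivated that paper.
\end{remark}

\end{document}
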